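\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{On the Fuchs--Schweigert formulas for families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

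\begin{document}

\begin{abstract}
We compute the Chern character of the quantization of the moduli space of flat $G/Z$-bundles, as the underlying surface moves in a family of stable curves. The simple group $G$, the level, the genus and the boundary labels are arbitrary. For $\SO(3)$, the component of degree zero is the Verlinde formula of Krepski and Meinrenken.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simple, simply connected complex Lie group, and $G'=G/Z$ its quotient by a central subgroup. Consider a closed oriented surface $\Sigma$ of genus $h$, with a set of points $P=\{p_1,\ldots,p_s\}$ labeled by weights $\lambda_1,\ldots,\lambda_s$ of level $k$. The labels single out conjugacy classes in the compact form of $G$, and hence a moduli space $\M$ of flat bundles over $\Sigma\setminus P$. A finite group
\[ \Gamma\subset H^1(\Sigma\setminus P;Z)\]
acts on $\M$, and $\M/\Gamma$ is a component of the moduli space for $G'$. Once $\Sigma$ is given a complex structure, each pre-quantization $\psi$ of $\M/\Gamma$ has a space $Q_\psi$ of holomorphic sections. It is an eigenspace of $\Gamma$ in the space $V$ of conformal blocks.

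For $Z=\{1\}$, the Verlinde formula for $\dim V$ is the first term of a more complete result. The spaces $V$ form a vector bundle over the moduli space of stable curves \cite{TUY}. Its Chern classes were studied by Fakhruddin \cite{Fa}, and its Chern character was determined by Marian, Oprea, Pandharipande, Pixton and Zvonkine \cite{MOPPZ}. Damiolini, Gibney and Tarasca \cite{DGT} carried this formula over to rational vertex algebras.

For $Z\neq\{1\}$, most work concerns the number $\dim Q_\psi$. Closed surfaces in type $A$ are treated in \cite{Pa,Be,AM,Op}, and a general formula was proposed by Fuchs and Schweigert \cite{FS}. Its symplectic version was proved by Krepski and Meinrenken \cite{KM} for $\SO(3)$ and any $s$, and by Meinrenken \cite{Me}, following \cite{AMW}, for all simple groups and $s\le 1$.

In this article we replace that number by a vector bundle $\Q_\psi$ over the base of a family of stable curves, and we compute $\ch(\Q_\psi)$ in all degrees. The difficulty is that $\Gamma$ does not act on the conformal blocks of a nodal curve. Its elements acquire poles, and the number of theta functions for $G'$ jumps on the singular fibers. Theorem \ref{th:main} shows that the sheaf $\Q_\psi$ of theta functions is nevertheless locally free, and gives its Chern character. Where the formula of \cite{MOPPZ} has the conformal weights $\Delta_{\mu_e}$ of labels $\mu_e$ at the nodes $e$, ours has the expressions
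\begin{equation}\label{eq:min}
\min_{\gamma\in\Gamma}\ \sum_e \ell_e\,\Delta_{(\gamma\mu)_e},
\end{equation}
in which $\ell_e$ is the order of vanishing of the smoothing parameter of $e$. These are only piecewise linear in the $\ell_e$. As a consequence, already for $\SO(3)$, no class on the moduli space of curves pulls back to $c_1(\Q_\psi)$ for all families. The theorem says exactly when $\Q_\psi$ commutes with base change, and shows that this can always be arranged by blowing up. It also covers the levels at which no pre-quantization exists; there $\psi$ is a projective representation of $\Gamma$.

Theorem \ref{th:FS} expresses the result through $S$-matrices, in the shape proposed by Fuchs and Schweigert. For $\SO(3)$ its component of degree zero is the formula of \cite{KM}. Section \ref{sec:so3} gives the higher components explicitly for the main example of that paper.

The passage from residues of a logarithmic connection to Chern classes is due to Ohtsuki \cite{Oh} and Esnault--Viehweg \cite{EV}, and was applied to conformal blocks in \cite{Fa}. To find the residues, we identify the action of $\Gamma$ on theta functions with an action by ribbon graphs, of the kind considered in \cite{BHMV,Ba}. For $\SL(2)$, such an agreement was expected in \cite{AF}.

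\section{Preliminaries}
Let $T\subset G$ be a maximal torus, $W$ the Weyl group, and $P_k$ the set of dominant weights of level $k\ge 1$. For $\lambda\in P_k$ we write $R_\lambda$ for the irreducible $G$-module, $H_\lambda$ for the integrable module of the affine Lie algebra, and $\lambda(c)$ for the scalar by which $c\in Z$ acts on $R_\lambda$. In terms of the basic inner product, the conformal weights and the central charge are
\[ \Delta_\lambda=\frac{\lambda\cdot(\lambda+2\rho)}{2(k+h^\vee)},\qquad
\mathsf{c}=\frac{k\dim\g}{k+h^\vee}.\]
We denote the Kac--Peterson matrix by $S$, the Chevalley generators of $\g[z,z^{-1}]$ by $e_i,f_i$ for $0\le i\le l$, and the affine Dynkin labels of $\lambda$ by $\lambda^0,\ldots,\lambda^l$.

A loop $g\in G'(\C(\!(z)\!))$ has a class $c\in\pi_1(G')=Z$. The automorphism $\on{Ad}_g$ is implemented by an isomorphism $\wh g\colon H_\lambda\to H_{c\lambda}$, unique up to a scalar. This defines an action of $Z$ on $P_k$ by affine maps, whose linear parts give a homomorphism $Z\to W$, $c\mapsto w_c$. Each class $c$ contains a loop
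\begin{equation}\label{eq:gc}
g_c=n\,z^\zeta
\end{equation}
which permutes the lines $\C e_i$, and also the lines $\C f_i$. Here $\zeta$ is a cocharacter of $T/Z$, and $n\in N(T)$ represents $w_c$.

\subsection{Conformal blocks}\label{sec:blocks}
Let $C$ be a nodal curve with labeled smooth points $P$. Adding points with label $0$ does not change the conformal blocks, so we may suppose that $U=C\setminus P$ is affine. The space $V$ of conformal blocks is then the dual of the coinvariants of $\g(U)$ on $\mathcal{H}=\bigotimes_j H_{\lambda_j}$. A factor $H_{\lambda_j}$ may be replaced by $R_{\lambda_j}$, placed at a point of $U$, as long as $U$ remains affine.

We call a family of stable $s$-pointed curves \emph{admissible} if its base $B$ is a connected smooth projective variety, and its singular fibers lie exactly over a simple normal crossing divisor $D=\bigcup D_i$. Let $\mathbb{E}$ be the Hodge bundle, $\Psi_j$ the cotangent class at $p_j$, and
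\[ a=\frac{\mathsf c}{2}\,c_1(\mathbb E)+\sum_j\Delta_{\lambda_j}\Psi_j\in H^2(B;\mathbb{Q}).\]
We will use the following known facts.
\begin{enumerate}
\item[(a)] $V$ is the space of sections of the theta line bundle on the stack of parabolic $G$-bundles over $C$. For smooth $C$, the projective action of $G(U)$ on $\mathcal H$ induces scalars on $V$. See \cite{LS,BF}.
\item[(b)] In an admissible family the spaces $V$ form a vector bundle $\V$, with a projectively flat connection having logarithmic poles along $D$. The connection becomes flat after tensoring with the $\mathbb Q$-line bundle of class $a$. If $\xi$ is a vector field on $B\setminus D$, with a lift $\tilde\xi$ to $U$, then $\nabla_\xi$ is induced by an operator on $\mathcal H\otimes\mathcal O$ whose commutator with a loop $x$ is $\tilde\xi(x)$, modulo scalars. See \cite{TUY,Ts}.
\item[(c)] Near $b\in D$, let $x_ey_e=t_e$ be equations for the nodes of the fiber. The vanishing cycles $\alpha_e$ cut $\Sigma\setminus P$ into pieces $\Sigma_v$; call the two sides of $\alpha_e$ $e^+$ and $e^-$. The space of multivalued horizontal sections decomposes as
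\[ V=\bigoplus_{\mu}V(\mu),\qquad V(\mu)=\bigotimes_v V(\Sigma_v),\]
where $\mu=(\mu_e)$ assigns $\mu_e\in P_k$ to the side $e^+$ and $\mu_e^*$ to the side $e^-$. Multiplying a basis of each $V(\mu)$ by $\prod_e t_e^{-\Delta_{\mu_e}}$ gives a holomorphic frame of $\V$. At $b$ this frame restricts to the factorization isomorphism. See \cite{TUY,BK}.
\item[(d)] With these gluing maps, the conformal blocks form the modular functor of a modular tensor category. Its simple objects $X_\lambda$, $\lambda\in P_k$, have twists $e^{2\pi i\Delta_\lambda}$ and $S$-matrix $S$. In particular, ribbon graphs in $\Sigma\times[0,1]$ act on conformal blocks, compatibly with gluing. See \cite{BK,Hu,AU}.
\end{enumerate}
The objects $J_c=X_{c0}$, $c\in Z$, are invertible of dimension $1$, and $J_c\otimes X_\lambda\cong X_{c\lambda}$. A suitably oriented loop colored by $J_c$ around $X_\lambda$ acts as $\lambda(c)$.

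\subsection{The action of $\Gamma$}\label{sec:gamma}
A class $\gamma\in H^1(U;Z)$ is a $Z$-torsor on $U$. Let $c_j$ be its monodromy around $p_j$. The induced $G$-bundle on $U$ is trivial. This also holds in families of nodal curves, \'etale locally on the base \cite{BF}. A trivialization amounts to a map $f\colon U\to G'$ which pulls the covering $G\to G'$ back to $\gamma$. The expansions of $f$ at the marked points give
\[ \wh f\colon \bigotimes_j H_{\lambda_j}\to\bigotimes_j H_{c_j\lambda_j}.\]
Since $\on{Ad}_f$ preserves $\g(U)$, we obtain an isomorphism $\Theta_\gamma$ between the two spaces of conformal blocks. For smooth $C$ it depends, up to a scalar, only on $\gamma$, by (a). On the moduli stack it corresponds to twisting bundles by $\gamma$. In genus zero, this construction and the next lemma are due to Fuchs and Schweigert \cite{FS}.

\begin{lemma}\label{lem:flat}
In a family of smooth curves, $\nabla\Theta_\gamma=\beta\,\Theta_\gamma$ for a scalar $1$-form $\beta$. Suppose that near $p_j$ the map $f$ is $\exp y$, with $y$ a regular function with values in $\on{Lie}(T)$, and that $\wh f$ acts on $H_{\lambda_j}$ as $\exp y$. Then $\beta$ does not depend on $\lambda_j$.
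\end{lemma}
\begin{proof}
The operator $\wh f^{-1}\nabla_\xi\wh f-\nabla_\xi-f^{-1}\tilde\xi(f)$ is a sum of $\mathcal O$-linear operators, one for each tensor factor. By (b), each of them has scalar commutators with the loop algebra. Since that algebra is perfect, the commutators vanish, and the operator is a scalar. Furthermore, $f^{-1}\tilde\xi(f)$ lies in $\g(U)$ and so acts as zero on coinvariants. This proves the first claim. The second follows from
\[ e^{-y}\nabla_\xi e^y=\nabla_\xi+[\nabla_\xi,y]+\tfrac12[[\nabla_\xi,y],y],\]
since the commutators are the same on all modules of level $k$.
\end{proof}

Choose subgroups $Z_j\subset Z$ fixing $\lambda_j$, and put
\[ \Gamma=\{\gamma\in H^1(\Sigma\setminus P;Z)\mid c_j\in Z_j\text{ for all }j\}.\]
The moduli space for $G'$ corresponds to taking the full stabilizers. We assume $V\neq0$. The pairs $(\gamma,\Theta)$, with $\Theta$ a non-zero multiple of $\Theta_\gamma$, form a central extension $\wh\Gamma$ of $\Gamma$ by $\C^\times$. Let $\psi\colon\wh\Gamma\to\on{GL}(E)$ be an irreducible representation on which $\C^\times$ acts by scalar multiplication, and define
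\[ Q_\psi=\Hom_{\wh\Gamma}(E,V).\]
The $\psi$ of dimension one are the linearizations of the theta bundle, that is, the pre-quantizations. They exist exactly when $\wh\Gamma$ is abelian, which we do not require.

In an admissible family, Lemma \ref{lem:flat} gives a monodromy action of $\pi_1(B\setminus D)$ on $\wh\Gamma$. We assume throughout that the homomorphism $\psi$ is invariant under this action. Only finitely many automorphisms of $\wh\Gamma$ fix $\C^\times$, so the assumption holds after passing to a finite cover of $B\setminus D$ and compactifying it.

\begin{defn}
The \emph{quantization} $\Q_\psi$ of the family is the sheaf of holomorphic sections of $E^*\otimes\V$ whose values over $B\setminus D$ lie in $Q_\psi$.
\end{defn}
By (a), for $\dim E=1$ this is the sheaf of $\Gamma$-invariant theta functions.

\section{Quantization in families}

\subsection{Networks}
By a \emph{network} we mean a ribbon graph in $\Sigma\times[0,1]$ which consists of the vertical strands over $P$ and of ribbons colored by objects $J_c$, and whose coupons are isomorphisms. It has a class in $H_1(\Sigma,P;Z)\cong H^1(\Sigma\setminus P;Z)$.

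Two networks of the same class are related by isotopies, crossing changes, changes of framing or of coupons, and fusion of parallel ribbons. Since the $J_c$ are invertible, each move multiplies the operator by a non-zero scalar. For instance, passing a ribbon $J_c$ through a strand $X_\lambda$ gives the factor $\lambda(c)^{\pm1}$.

\begin{prop}\label{prop:network}
\begin{enumerate}
\item[(i)] For all $\gamma\in H^1(\Sigma\setminus P;Z)$, the map $\Theta_\gamma$ is proportional to the operator of any network of class $\gamma$.
\item[(ii)] Let $C=\PP^1$, and join $p_1$ by an arc to a further point $q$ with label $0$. Take $f=u^\zeta$, where $u$ is a rational function with divisor $p_1-q$ and $\zeta$ is a cocharacter of $T/Z$. Normalize $\wh f$ at $p_2,\ldots,p_s$ as $\exp(\zeta\log u)$, for a branch of $\log u$ off the arc. Then the ratio of $\Theta_\gamma$ to the network along the arc does not depend on $\lambda_2,\ldots,\lambda_s$.
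\end{enumerate}
\end{prop}
\begin{proof}
Add a point $q$ with label $0$. The group $H_1(\Sigma,P;Z)$ is generated by differences of two arcs from points of $P$ to $q$, with the same coefficient $c$. Both constructions are multiplicative up to scalars. It is therefore enough to treat one such arc, say from $p_1$ to $q$. The two maps then change the labels $(\lambda_1,0)$ to $(c\lambda_1,c^{-1}0)$.

Let $q$ approach $p_1$ along the arc. The limit is $C\cup\PP^1$, with $p_1$ and $q$ on the second component. Before and after the change of labels, only the label $\lambda_1$ occurs at the node, and $\PP^1$ contributes a space of dimension one. Use the frames from Section \ref{sec:blocks}(c). The network is supported on the $\PP^1$ side, so it is a constant multiple of the identity of the factor belonging to $C$. By Lemma \ref{lem:flat}, $\Theta_\gamma$ is a scalar function times a constant matrix.

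The torsor $\gamma$ is trivial along the vanishing cycle, so it extends over the nodal fiber. Hence $f$ and $\Theta_\gamma$ may be chosen to extend as well. Multiplying by a constant element of $G$, we can assume that $f=1$ at the node. The limit of $\Theta_\gamma$ is then a tensor product of operators for the two components. On $C$ the torsor is trivial, so $f$ lifts to $G$ there, and acts as a scalar by (a). Thus the constant matrix is scalar, which proves (i).

For (ii), note that rescaling $u$ or changing the branch multiplies $f$ by a constant element of $T$, and constants act trivially on coinvariants. So we may assume that $\log u$ tends to $0$ on $C$. In the limit, $\wh f$ is then the identity at $p_2,\ldots,p_s$, and the ratio is independent of their labels. By Lemma \ref{lem:flat}, its logarithmic derivative is independent of these labels too.
\end{proof}

\subsection{The sheaf $\Q_\psi$ near a singular fiber}
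Let $b\in D$, and let $u_i$ be local equations for the components $D_i$ through $b$. Up to units, $t_e=\prod_i u_i^{\ell_{ei}}$ with integers $\ell_{ei}\ge0$. For $\gamma\in\Gamma$, let $c_e$ be its monodromy along $\alpha_e$, seen from the side $e^+$. Then $\Gamma$ acts on the labelings by $(\gamma\mu)_e=c_e\mu_e$.

A network of class $\gamma$ can be chosen to cross each $\alpha_e$ in a single ribbon $J_{c_e}$. Proposition \ref{prop:network} therefore gives
\begin{equation}\label{eq:permute}
\Theta_\gamma V(\mu)=V(\gamma\mu).
\end{equation}
For a $\Gamma$-orbit $O$ of labelings, define
\[ Q_O=\Hom_{\wh\Gamma}\Big(E,\bigoplus_{\mu\in O}V(\mu)\Big),\qquad n_\psi(O)=\dim Q_O,\]
\[ \Delta_i(\mu)=\sum_e\ell_{ei}\Delta_{\mu_e},\qquad \Delta_i(O)=\min_{\mu\in O}\Delta_i(\mu).\]
We abbreviate $u^{\Delta(\mu)}=\prod_i u_i^{\Delta_i(\mu)}$, and similarly for $O$.

\begin{prop}\label{prop:frame}
Multiplying a basis of each $Q_O$ by $u^{-\Delta(O)}$ gives a basis of $\Q_\psi$ as an $\mathcal O_B$-module near $b$.
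\end{prop}
\begin{proof}
By \eqref{eq:permute}, $Q_\psi=\bigoplus_O Q_O$. Since $\wh\Gamma$ permutes the summands indexed by $O$ transitively, each projection
\begin{equation}\label{eq:proj}
Q_O\to E^*\otimes V(\mu),\qquad\mu\in O,
\end{equation}
is injective. The monodromy around $D_i$ acts on $V(\mu)$ as $\exp(2\pi\sqrt{-1}\,\Delta_i(\mu))$. It preserves $Q_O$, because $\psi$ is invariant. If $Q_O\ne0$, it follows that the numbers $\Delta_i(\mu)$, $\mu\in O$, are congruent modulo integers.

Let $q_m$ run through the union of the bases. Off $D$, a section of $\Q_\psi$ has the form $\sum g_mq_m$ with multivalued functions $g_m$. Use the frame from Section \ref{sec:blocks}(c) and the injectivity of \eqref{eq:proj}. They show that such a sum is single-valued and extends over $D$ if and only if $u^{\Delta(\mu)}g_m$ is holomorphic near $b$, whenever $q_m\in Q_O$ and $\mu\in O$. Examining one $D_i$ at a time, we see that this holds if and only if $u^{\Delta(O)}g_m$ is holomorphic.
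\end{proof}

\subsection{The Chern character}
By a \emph{stratum} we mean a connected component $\iota_Y\colon Y\hookrightarrow B$ of an intersection of some of the $D_i$, including $Y=B$. Each stratum comes with the data of the previous section, taken at a general point of $Y$. For an orbit $O$ of labelings, put
\[ [Y,O]=(\iota_Y)_*\prod_{D_i\supset Y}\frac{e^{\Delta_i(O)D_i}-1}{D_i}\ \in H^*(B;\mathbb Q),\]
where the fractions are power series in the divisor classes. For $Y=B$ there is only the empty labeling, with $[B,O]=1$ and $n_\psi(O)=\dim Q_\psi$.

\begin{thm}\label{th:main}
For every admissible family, the sheaf $\Q_\psi$ is locally free, and
\begin{equation}\label{eq:main}
\ch(\Q_\psi)=e^{-a}\sum_Y\sum_O n_\psi(O)\,[Y,O].
\end{equation}
Furthermore, the following are equivalent.
\begin{enumerate}
\item $\Q_\psi$ is a subbundle of $E^*\otimes\V$.
\item The formation of $\Q_\psi$ commutes with every base change to an admissible family.
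\item For each stratum $Y$, every orbit with $n_\psi(O)\neq0$ contains a labeling $\mu$ such that $\Delta_i(\mu)=\Delta_i(O)$ for all $D_i\supset Y$.
\end{enumerate}
These conditions hold after finitely many blow-ups along strata.
\end{thm}
\begin{proof}
Local freeness is Proposition \ref{prop:frame}. The basis given there consists of horizontal sections multiplied by $u^{-\Delta(O)}$. Hence the connection on $\Q_\psi$ is logarithmic, and its residue along $D_i$ is the scalar $-\Delta_i(O)$ on the summand $Q_O$.

For a bundle $\mathcal F$ on $B$ with a flat logarithmic connection and residues $\on{Res}_i$, the formula of \cite{Oh}, \cite[Appendix B]{EV} reads
\[ \ch(\mathcal F)=\tr\prod_i\exp(-\on{Res}_i D_i).\]
Here one expands the product, and evaluates the trace of each monomial on the components of the intersection of the divisors involved. We apply this to $\Q_\psi$ tensored with the line bundle of class $a$. That line bundle exists on a smooth finite cover of $B$ on which $D$ pulls back to a simple normal crossing divisor \cite[Theorem 4.1.10]{La}, and pull-back to the cover is injective on rational cohomology. Writing each factor as $1+(\exp(-\on{Res}_iD_i)-1)$ and multiplying out gives \eqref{eq:main}.

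In our frames, the inclusion $\Q_\psi\to E^*\otimes\V$ is given on $Q_O$ by the injective maps \eqref{eq:proj}, multiplied by the monomials
\begin{equation}\label{eq:monomials}
u^{\Delta(\mu)-\Delta(O)},\qquad\mu\in O.
\end{equation}
It is injective at $u=0$ if and only if one of these monomials is $1$, for each $O$ with $Q_O\ne 0$. Thus (1) and (3) are equivalent.

Assume (1). After a base change, the pull-back of $\Q_\psi$ and the new quantization are saturated subsheaves of $E^*\otimes\V$ which agree on a dense open set. So they coincide, and (2) holds.

Assume (2), and restrict to a curve through a general point of $Y$, transverse to each $D_i\supset Y$. Comparing the bases from Proposition \ref{prop:frame} gives
\[ \sum_i\Delta_i(O)=\min_{\mu\in O}\sum_i\Delta_i(\mu),\]
which implies (3).

Finally, the monomials \eqref{eq:monomials} generate finitely many monomial ideals. These become locally principal after a sequence of blow-ups along strata. On the blown-up base, one monomial of each orbit then divides the others locally, and this is condition (3).
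\end{proof}

For $Z=\{1\}$ all orbits are points, condition (3) is empty, and \eqref{eq:main} is the formula of \cite{MOPPZ} for the dual of their bundle.

\section{Fuchs--Schweigert}
We will now express the coefficients $n_\psi(O)$ through matrices $S^{(c)}$, $c\in Z$, whose rows and columns are indexed by the weights fixed by $c$. The role of such matrices in trace formulas was proposed in \cite{FSS,FS}, and studied from the topological side in \cite{Ba}. We define them by a finite sum over representations of $G$.

\subsection{The matrices $S^{(c)}$}
Let $e_i,f_i$ act on $R_\mu$ by evaluation at $z=1$. For $\lambda,\mu,\kappa\in P_k$, let $F_\mu(\lambda,\kappa)$ be the component of weight $\kappa-\lambda$ in
\[ R_\mu\Big/\sum_{i=0}^l\big(f_i^{\lambda^i+1}R_\mu+e_i^{\kappa^i+1}R_\mu\big).\]
This is the space of coinvariants for $\PP^1$ with labels $\lambda,\mu,\kappa^*$ at $0,1,\infty$. The isomorphism is $x\mapsto x_0\otimes x\otimes x_\infty$, where $x_0$ is killed by all $e_i$ and $x_\infty$ by all $f_i$. Indeed, for Verma modules at $0$ and $\infty$ the coinvariants are the whole weight space, and the displayed relations come from those defining the integrable quotients. Thus
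\[ F_\mu(\lambda,\kappa)^*=\Hom(X_\lambda\otimes X_\mu,X_\kappa).\]

The stabilizer in $W$ of a weight $\nu$ acts canonically on the $\nu$-weight space of $R_\mu$. To define the action, lift to the derived group of the centralizer of $\nu$; the maximal torus of that group acts trivially on the weight space. If $c$ fixes $\lambda$ and $\kappa$, then $w_c$ fixes $\kappa-\lambda$, and it acts on $F_\mu(\lambda,\kappa)$ by \eqref{eq:gc}. Let $N^{(c)}_\mu(\lambda,\kappa)$ be its trace. The action is defined over $\mathbb Q$, so $w_c^{-1}$ has the same trace. Define
\begin{equation}\label{eq:Sc}
S^{(c)}_{\lambda,\kappa}=\sum_{\mu\in P_k}S_{0,\mu}\;e^{2\pi i(\Delta_\mu-\Delta_\lambda-\Delta_\kappa)}\,N^{(c)}_\mu(\lambda,\kappa).
\end{equation}
By the balancing identity in a modular category, $S^{(1)}=S$.

Choose isomorphisms $\sigma^c_\lambda\colon J_c\otimes X_\lambda\to X_\lambda$ for all pairs with $c\lambda=\lambda$. They define operators on $\Hom(X_\lambda\otimes X_\mu,X_\kappa)$,
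\[ A^c(x)=\sigma^c_\kappa\circ(1\otimes x)\circ\big((\sigma^c_\lambda)^{-1}\otimes1\big).\]
Fixing identifications $J_b\otimes J_c\cong J_{bc}$, write
\[ \sigma^b_\lambda\circ(1\otimes\sigma^c_\lambda)=\phi_\lambda(b,c)\,\sigma_\lambda^{bc}.\]

\begin{lemma}\label{lem:gauge}
The $\sigma^c_\lambda$ can be chosen so that $A^c$ is the action of $w_c$ on $F_\mu(\lambda,\kappa)^*$, for all $\lambda,\mu,\kappa$. For this choice, $\phi_\lambda(b,c)$ does not depend on $\lambda$.
\end{lemma}
\begin{proof}
Consider the operator $\Theta$ given by $f=g_c$. Since $\wh g_c$ preserves the lines through $x_0$ and $x_\infty$, this operator is the action of $n$, times a function of $\lambda$ and a function of $\kappa$.

On the other hand, up to a constant element of $G$, the map $g_c$ is a quotient of two maps as in Proposition \ref{prop:network}(ii), with $p_1=0$ and $p_1=\infty$. The two networks combine to $A^c$. Hence $\Theta$ also equals $A^c$, times a function of $\lambda$ and a function of $\kappa$.

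Write $n=n't$, where $t\in T$, and $n'$ lies in the derived group of the centralizer of the fixed subspace of $w_c$. Then $n'$ gives the canonical action of $w_c$, while $t$ contributes a character of $\kappa-\lambda$. It follows that $A^c=\eta(\lambda)\eta'(\kappa)\,w_c$ for some functions $\eta,\eta'$. Taking $\mu=0$ shows that $\eta'=\eta^{-1}$, so this factor is removed by rescaling the $\sigma^c_\lambda$.

We now have $A^bA^c=A^{bc}$. By definition, however,
\[ A^bA^c=\phi_\kappa(b,c)\,\phi_\lambda(b,c)^{-1}A^{bc}.\]
The second claim follows by choosing $\mu$ with $F_\mu(\lambda,\kappa)\ne0$.
\end{proof}

We fix this choice. From now on, ribbons are attached to $X_\lambda$ by $\sigma^c_\lambda$, and a \emph{constant} is a non-zero number independent of the labels. For example, $\lambda(c)$ is a constant on the set of $c$-fixed weights, since $J_c\otimes X_\lambda$ and $X_\lambda$ have the same twist.

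\begin{lemma}\label{lem:sphere}
\begin{enumerate}
\item[(i)] The matrices $S^{(c)}$ are invertible. Suppose that $h=0$, and that $c_j\lambda_j=\lambda_j$ and $\prod c_j=1$. The network given by a tree with legs $J_{c_j}$ has trace equal to a constant times
\[ \sum_\kappa S_{0,\kappa}^{2-s}\prod_{j=1}^sS^{(c_j)}_{\lambda_j,\kappa},\]
summed over the $\kappa$ fixed by all $c_j$. A leg $J_{c^{-1}}$ attached to $X_\mu^*$ by the transpose of $(\sigma^c_\mu)^{-1}$ contributes the factor $(S^{(c)})^{-1}_{\kappa,\mu}$ instead.
\item[(ii)] For $b\in Z$, the matrix $(S^{(c)})^{-1}\on{diag}(\mu(b))\,S^{(c)}$ is monomial. Its diagonal entry at $\kappa$ vanishes if $b\kappa\neq\kappa$, and is a constant $\epsilon(b,c)$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Encircle a strand $X_\kappa$ by a ring $X_\lambda$, with a ribbon $J_c$ ending on the ring. This is a morphism $J_c\otimes X_\kappa\to X_\kappa$, so it vanishes unless $c\kappa=\kappa$. In that case, we claim that up to a constant it equals
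\begin{equation}\label{eq:ring}
\frac{S^{(c)}_{\lambda,\kappa}}{S_{0,\kappa}}\ \sigma^c_\kappa.
\end{equation}
Compose with $(\sigma^c_\kappa)^{-1}$ and close up the strand. With the appropriate orientation, the result is the quantum trace on $X_\lambda^*\otimes X_\kappa$ of the double braiding, followed by a rung $J_c$. On the $X_\mu$-isotypic part, the double braiding is $e^{2\pi i(\Delta_\mu-\Delta_\lambda-\Delta_\kappa)}$. The rung acts on the multiplicity space as a constant times $(A^c)^{-1}$. Since $\dim X_\mu=S_{0,\mu}/S_{0,0}$, Lemma \ref{lem:gauge} and \eqref{eq:Sc} give the claim.

(i) The trace on the invariants in $\bigotimes_jX_{\lambda_j}$ is the quantum trace of the network, composed with the projection onto the invariants. That projection is given by an encircling loop colored by $\sum_\kappa S_{0,0}S_{0,\kappa}X_\kappa$. We thus obtain a circle $X_\kappa$ with $s$ rings around it, joined by the tree. Remove the rings by \eqref{eq:ring}. What remains is $\dim X_\kappa$, times a product of factors $\phi_\kappa$ and of structure constants of the $J_c$. This product is a constant by Lemma \ref{lem:gauge}, which proves the formula.

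The same computation applies to a transposed leg, with some coefficients $S'_{\mu,\kappa}$. For two points labeled $\lambda$ and $\mu^*$, the network is $A^c$ on $\Hom(X_\lambda,X_\mu)$, and has trace $\delta_{\lambda,\mu}$. Hence $\sum_\kappa S^{(c)}_{\lambda,\kappa}S'_{\mu,\kappa}$ is a constant times $\delta_{\lambda,\mu}$. This gives the remaining assertions.

(ii) Place the ring around $J_b\otimes X_\kappa\cong X_{b\kappa}$, and pull $J_b$ out of it. By \eqref{eq:ring}, column $b\kappa$ of $S^{(c)}$ is proportional to column $\kappa$ multiplied by $\on{diag}(\lambda(b)^{\pm1})$. If $b\kappa=\kappa$, the factor of proportionality is a constant times $\phi_\kappa(b,c)/\phi_\kappa(c,b)$, hence a constant.
\end{proof}
If no weight is fixed by both $b$ and $c$, we put $\epsilon(b,c)=1$.

\begin{example}
Let $G=\SL(n)$, and let $c$ have order $d$. There are $c$-fixed weights only if $d$ divides $k$. Their Dynkin labels have period $n/d$, so they correspond to the level $k/d$ weights of $\SL(n/d)$. Let $\breve S$ be the $S$-matrix of that group.

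The permutation $w_c$ is a product of $n/d$ cycles of length $d$. It fixes a weight of $\wedge^i\C^n$ only if the corresponding subset is a union of cycles, and then it acts as $1$ on the weight space. Thus $N^{(c)}_{\wedge^i}$ is the fusion matrix of $\wedge^{i/d}\C^{n/d}$, or zero if $d\nmid i$. The same rule relates the ratios $S_{\wedge^i,\kappa}/S_{0,\kappa}$ for the two groups, and their conformal weights differ by an additive constant.

By Lemma \ref{lem:sphere}(i) for three points, $\mu\mapsto N^{(c)}_\mu$ is a representation of the fusion ring. That ring is generated by the $\wedge^i\C^n$, so all $N^{(c)}_\mu$ are diagonalized by $\breve S$, with eigenvalues $S_{\mu,\kappa}/S_{0,\kappa}$. For either group, $\sum_\mu S_{0,\mu}e^{2\pi i\Delta_\mu}S_{\mu,\kappa}/S_{0,\kappa}$ is a constant times $e^{-2\pi i\Delta_\kappa}$. Comparing \eqref{eq:Sc} for the two groups, we conclude that $S^{(c)}$ is a multiple of $\breve S$, the matrix predicted in \cite{FS}.
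\end{example}

\subsection{The formula}
Consider a stratum $Y$, with the curves $\alpha_e$ and pieces $\Sigma_v$ as in Section \ref{sec:blocks}(c). We also use $e^\pm$ for the pieces on the two sides of $\alpha_e$, and $v(j)$ for the piece with puncture $p_j$.

Let $\gamma\in\Gamma$. Denote by $Z_\gamma\subset Z$ its monodromy group on $\Sigma\setminus P$, and by $Z_v$ its monodromy group on $\Sigma_v$. Represent $\gamma$ by a cycle
\[ \gamma'+\sum_e b_e\,\alpha_e,\qquad b_e\in Z,\]
where $\gamma'$ crosses each $\alpha_e$ once, and has coefficients in $Z_v$ on $\Sigma_v$. After adding boundaries of the pieces, we may assume that $b_e=1$ on a spanning tree of the dual graph. For a labeling with $\gamma\mu=\mu$, put
\begin{equation}\label{eq:T}
\mathsf T_\gamma(\mu)=\sum_{(\kappa_v)}\ \prod_vS_{0,\kappa_v}^{\chi(\Sigma_v)}\ \prod_jS^{(c_j)}_{\lambda_j,\kappa_{v(j)}}\ \prod_e\frac{\mu_e(b_e)}{\epsilon(b_e,c_e)}\,(S^{(c_e)})^{-1}_{\kappa_{e^-},\mu_e}\,S^{(c_e)}_{\mu_e,\kappa_{e^+}},
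\end{equation}
where $\kappa_v$ runs over the weights in $P_k$ fixed by $Z_v$. For $Y=B$ this is the sum
\begin{equation}\label{eq:T0}
\sum_{\kappa\in P_k^{Z_\gamma}}\frac{S^{(c_1)}_{\lambda_1,\kappa}\cdots S^{(c_s)}_{\lambda_s,\kappa}}{S_{0,\kappa}^{\,s+2h-2}}.
\end{equation}

\begin{thm}\label{th:FS}
For every admissible family,
\begin{equation}\label{eq:FS}
\ch(\Q_\psi)=\frac{e^{-a}}{|\Gamma|}\sum_Y\sum_{\gamma\in\Gamma}\varphi_Y(\gamma)\sum_{\mu=\gamma\mu}\mathsf T_\gamma(\mu)\ [Y,\Gamma\mu].
\end{equation}
Here $\varphi_Y(\gamma)=\tr\psi(\Theta_{\gamma,Y}^{-1})$, for lifts $\Theta_{\gamma,Y}\in\wh\Gamma$ of $\gamma$ which do not depend on $\psi$, and $\varphi_Y(1)=\dim E$. If some summand of \eqref{eq:T0} is non-zero, then $\varphi_Y(\gamma)=\varphi_B(\gamma)$ for all $Y$.
\end{thm}
\begin{proof}
By the orthogonality relations for $\wh\Gamma$, and by \eqref{eq:permute},
\[ n_\psi(O)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\tr\psi(\Theta_\gamma^{-1})\sum_{\mu\in O,\ \gamma\mu=\mu}\tr\big(\Theta_\gamma|V(\mu)\big)\]
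for any choice of lifts. In view of Theorem \ref{th:main}, formula \eqref{eq:FS} follows once we find a lift with
\begin{equation}\label{eq:trace}
\tr\big(\Theta_{\gamma,Y}|V(\mu)\big)=\mathsf T_\gamma(\mu)\qquad\text{for all }\mu=\gamma\mu.
\end{equation}
We will show that a constant multiple of the network along our cycle has this property. It is a lift of $\gamma$ by Proposition \ref{prop:network}.

Suppose first that all pieces have genus zero. The loop $b_e\alpha_e$ acts on $V(\mu)$ as $\mu_e(b_e)$. Where $\gamma'$ crosses $\alpha_e$, its ribbon runs parallel to the strand $X_{\mu_e}$, and we insert $(\sigma^{c_e}_{\mu_e})^{-1}\circ\sigma^{c_e}_{\mu_e}$ there. The operator of $\gamma'$ on $V(\mu)$ becomes a tensor product of networks on the pieces.

Up to a constant, the network on $\Sigma_v$ is a tree, together with boundary loops colored in $Z_v$. By Lemma \ref{lem:sphere}(ii), such a loop acts by a constant on all labels for which the tree has non-zero trace. Lemma \ref{lem:sphere}(i) now gives \eqref{eq:T}, up to a constant.

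In general, cut each handle of each $\Sigma_v$ along a further curve, and sum over the new labels. The new pairs $(b_e,c_e)$, together with the boundary monodromies, generate $Z_v$. By Lemma \ref{lem:sphere}(ii), summing over a new label gives $1$ if $b_e$ fixes $\kappa_v$, and $0$ otherwise. This proves \eqref{eq:trace}.

For the last assertion, add a point with label $\nu$, away from the networks that define $\Theta_{\gamma,Y}$ and $\Theta_{\gamma,B}$. Formula \eqref{eq:trace} remains valid, since the constants do not depend on $\nu$. Sum it over $\mu$. The edges of the spanning tree force all $\kappa_v$ to be equal, and the other edges are treated as above. Hence both operators have the trace
\[ \sum_{\kappa\in P_k^{Z_\gamma}}S_{\nu,\kappa}\ S_{0,\kappa}^{1-s-2h}\prod_jS^{(c_j)}_{\lambda_j,\kappa}.\]
By the hypothesis and the invertibility of $S$, this is non-zero for some $\nu$. For that $\nu$, the two proportional operators are equal.

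Since $S_{\nu,\kappa}\neq0$ for a $Z_\gamma$-fixed $\kappa$, we have $\nu(b)=1$ for all $b\in Z_\gamma$. Both networks are colored in $Z_\gamma$, and are homologous with these coefficients. The moves relating them therefore give the same scalar with or without the new point. Thus $\Theta_{\gamma,Y}=\Theta_{\gamma,B}$.
\end{proof}

\subsection{The case of $\SO(3)$}\label{sec:so3}
Let $G=\SL(2)$ and $Z=\{1,c\}$. The weights are the integers $0\le m\le k$, with $cm=k-m$ and $\Delta_m=m(m+2)/(4k+8)$. For even $k$, the matrix $S^{(c)}$ is a single non-zero number. We replace it by $1$, rescaling the lifts accordingly. The component of degree zero of \eqref{eq:FS} is then the formula of \cite[Section 4]{KM}.

To describe the other components, put $K=\frac k2+1$. Let $h_v$ be the genus of $\Sigma_v$, and $\mathsf l_v$ the number of its ends at which $\gamma$ has monodromy $c$. Then \eqref{eq:T} becomes
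\begin{equation}\label{eq:tv}
\mathsf T_\gamma(\mu)=\prod_{e\colon b_e=c,\,c_e=1}(-1)^{\mu_e}\ \prod_v\mathsf t_v,\qquad
\mathsf t_v=\begin{cases}\dim V(\Sigma_v)&\text{if }Z_v=\{1\},\\
K^{h_v+\mathsf l_v/2-1}\prod_m\cos\frac{\pi m}2&\text{if }Z_v=Z,\end{cases}
\end{equation}
where $m$ runs over the labels at the remaining ends of $\Sigma_v$.

Suppose now that $k\in4\N$ and that all $\lambda_j$ are even. Then $J_c$ has trivial twist, and braids trivially with itself and with the marked strands. For two points with label $k/2$, let $\Theta_{ij}$ be the network along an arc in a fixed disk containing $P$. By Lemma \ref{lem:gauge}, it can be normalized to act as $(-1)^{m/2}$ on $X_m\subset X_{k/2}\otimes X_{k/2}$. Evaluating on the line of invariants in $X_{k/2}^{\otimes3}$ shows that
\[ \Theta_{12}\Theta_{23}=(-1)^{k/4}\Theta_{13}.\]

Represent $\gamma$ by closed curves and by $\mathsf l(\gamma)/2$ such arcs, where $\mathsf l(\gamma)$ is the number of $j$ with $c_j=c$. The resulting operator is $\Theta_{\gamma,B}$. To see this, compare the two sides of \eqref{eq:trace} after cutting along the closed curves and around the arcs. Hence $\gamma\mapsto(-1)^{k\,\mathsf l(\gamma)/8}\Theta_{\gamma,B}$ splits the extension $\wh\Gamma$. The pre-quantizations are thereby indexed by characters $\psi$ of $\Gamma$, and for all strata,
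\begin{equation}\label{eq:phase}
\varphi_Y(\gamma)=\psi(\gamma)\,(-1)^{k\,\mathsf l(\gamma)/8}.
\end{equation}
These are the phases that were found in degree zero in \cite{KM}.

\subsubsection{Genus zero}
Take $r\ge2$ points $p_1,\ldots,p_r$ with label $k/2$ and $Z_j=Z$, and a point $p_0$ with an even label $m$ and $Z_0=\{1\}$. Every $\psi$ is monodromy invariant, so $\Q_\psi$ is a bundle over $\overline{M}_{0,r+1}$. Its rank is the coefficient of $\tau_m$ in the element of the fusion ring computed in \cite[Theorem 3.7]{KM}.

The strata are indexed by stable trees, and each edge has monodromy $c$ for some $\gamma\in\Gamma$. Let $\overline\Delta_\mu=\min(\Delta_\mu,\Delta_{k-\mu})$, and let $\Psi_e$ be the sum of the two cotangent classes at the node $e$. Then \eqref{eq:FS}, \eqref{eq:tv} and \eqref{eq:phase} give
\[ \ch(\Q_\psi)=\frac{e^{-a}}{2^{r-1}}\sum_{\gamma\in\Gamma}\psi(\gamma)(-1)^{\frac{k\,\mathsf l(\gamma)}8}\sum_{Y}\sum_{\mu=\gamma\mu}(\iota_Y)_*\Big(\prod_v\mathsf t_v\prod_e\frac{1-e^{-\overline\Delta_{\mu_e}\Psi_e}}{\Psi_e}\Big).\]
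For example, if $r=3$, $m=2$ and $\psi\ne1$, then $\Q_\psi$ is a line bundle on $\PP^1$, of degree
\[ -3\Delta_{k/2}-\Delta_2+\big(\Delta_{k/2}+2\Delta_{k/2-2}\big)=-1.\]

\subsubsection{Closed surfaces}
Take $h\geq2$, a single point with label $0$, and $\psi=1$. For even labels $m_j$, let $v_h(m_1,\ldots,m_s)$ be the Verlinde number of $\SL(2)$. By \eqref{eq:tv} and \eqref{eq:phase}, the invariants under $H^1(\Sigma;Z)$ have dimension
\[ r_h(m_1,\ldots,m_s)=4^{-h}\Big(v_h(m_1,\ldots,m_s)+(4^h-1)K^{h-1}\prod_j(-1)^{m_j/2}\Big).\]
In particular $\Q_1$ has rank $r_h$. If the general fiber over each $D_i$ has only one node, Theorem \ref{th:FS} gives
\begin{align*}
c_1(\Q_1)={}&-\frac{3k\,r_h}{2(k+2)}\,c_1(\mathbb E)+\frac12\Big(K^{h-1}\Delta_{k/2}+\sum_m\overline\Delta_m\,r_{h-1}(m,m)\Big)\delta_0\\
&+\sum_{1\le i\le h/2}\ \sum_m\Delta_m\,r_i(m)\,r_{h-i}(m)\ \delta_i.
\end{align*}
Here $m$ runs over the even labels, and the $\delta_i$ are the boundary classes of $\overline{M}_h$.

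For $h\ge3$, neither this nor any other class on the moduli space of curves gives $c_1(\Q_1)$ for all families. Consider a fiber with two components, of genera $h_1,h_2\ge1$, meeting in two nodes. The orbit $O=\{(0,k),(k,0)\}$ has $n_1(O)=r_{h_1}(k)\,r_{h_2}(k)>0$, and for this orbit \eqref{eq:min} equals
\[ \tfrac k4\min(\ell_1,\ell_2).\]
If $t_1$ and $t_2$ are powers of two local coordinates on $B$, condition (3) of Theorem \ref{th:main} fails. After the blow-ups in that theorem, the pull-back of $\Q_1$ is a proper subsheaf of the new quantization. Their first Chern classes then differ by a non-zero effective divisor.

The same example shows the jump mentioned in the introduction. On an irreducible fiber with one node, the torsors that survive form the index two subgroup of $\Gamma$ defined by $c_e=1$. This subgroup acts on $\V$ near the fiber, with constant traces. Its invariants have dimension $2r_h-K^{h-1}$, which exceeds $r_h$.

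\begin{remark}
Formulas \eqref{eq:main} and \eqref{eq:FS} are proved here in rational cohomology. On $\overline M_{0,r+1}$ this is the same as the rational Chow ring, but for a general base our argument does not give an identity of Chow classes. For general $G$, the factors $\varphi_Y(\gamma)$ are specified by the construction leading to \eqref{eq:trace}, and we have not tabulated them. Finally, outside type $A$ we have not compared the matrices \eqref{eq:Sc} with those of the orbit Lie algebras in \cite{FS}. Our results do not depend on such a comparison.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMW} A. Alekseev, E. Meinrenken and C. Woodward, \emph{Formulas of Verlinde type for non-simply connected groups}, arXiv:math/0005047.

\bibitem{AF} J. E. Andersen and J. Fjelstad, \emph{Reducibility of quantum representations of mapping class groups}, Lett. Math. Phys. \textbf{91} (2010).

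\bibitem{AM} J. E. Andersen and G. Masbaum, \emph{Involutions on moduli spaces and refinements of the Verlinde formula}, Math. Ann. \textbf{314} (1999).

\bibitem{AU} J. E. Andersen and K. Ueno, \emph{Modular functors are determined by their genus zero data}, Quantum Topol. \textbf{3} (2012).

\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem{Ba} P. Bantay, \emph{Simple current extensions and mapping class group representations}, Internat. J. Modern Phys. A \textbf{13} (1998).

\bibitem{Be} A. Beauville, \emph{The Verlinde formula for $\mathrm{PGL}_p$}, arXiv:alg-geom/9609017.

\bibitem{BF} P. Belkale and N. Fakhruddin, \emph{Triviality properties of principal bundles on singular curves}, Algebr. Geom. \textbf{6} (2019).

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995).

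\bibitem{DGT} C. Damiolini, A. Gibney and N. Tarasca, \emph{Vertex algebras of CohFT-type}, Facets of algebraic geometry, Vol. I, Cambridge Univ. Press, 2022.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986).

\bibitem{Fa} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. \textbf{564} (2012).

\bibitem{FSS} J. Fuchs, A. N. Schellekens and C. Schweigert, \emph{A matrix $S$ for all simple current extensions}, Nuclear Phys. B \textbf{473} (1996).

\bibitem{FS} J. Fuchs and C. Schweigert, \emph{The action of outer automorphisms on bundles of chiral blocks}, Comm. Math. Phys. \textbf{206} (1999).

\bibitem{Hu} Y.-Z. Huang, \emph{Rigidity and modularity of vertex tensor categories}, Commun. Contemp. Math. \textbf{10} (2008).

\bibitem{KM} D. Krepski and E. Meinrenken, \emph{On the Verlinde formulas for $\SO(3)$-bundles}, arXiv:1106.4854.

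\bibitem{LS} Y. Laszlo and C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997).

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{MOPPZ} A. Marian, D. Oprea, R. Pandharipande, A. Pixton and D. Zvonkine, \emph{The Chern character of the Verlinde bundle over $\overline{\mathcal M}_{g,n}$}, J. Reine Angew. Math. \textbf{732} (2017).

\bibitem{Me} E. Meinrenken, \emph{Verlinde formulas for nonsimply connected groups}, arXiv:1706.04045.

\bibitem{Oh} M. Ohtsuki, \emph{A residue formula for Chern classes associated with logarithmic connections}, Tokyo J. Math. \textbf{5} (1982).

\bibitem{Op} D. Oprea, \emph{The Verlinde bundles and the semihomogeneous Wirtinger duality}, arXiv:0812.4962.

\bibitem{Pa} T. Pantev, \emph{Comparison of generalized theta functions}, Duke Math. J. \textbf{76} (1994).

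\bibitem{Ts} Y. Tsuchimoto, \emph{On the coordinate-free description of the conformal blocks}, J. Math. Kyoto Univ. \textbf{33} (1993).

\bibitem{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989).

\end{thebibliography}

\end{document}
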